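\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\adv}{adv}
\DeclareMathOperator{\re}{Re}

\title{The maximum cut problem and Paley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The eigenvalues of the Paley graph of order $q$ confine the number of edges in a bisection to the range $q^2/8\pm q^{3/2}/8$, up to a bounded error.
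We prove that both ends of this range are attained asymptotically as $q\to\infty$ through all admissible prime powers, and in particular through all primes $q\equiv1\bmod4$.
This determines the second-order terms of the maximum cut, the minimum bisection, and the isoperimetric constant.
More generally, the eigenvalue bounds are asymptotically sharp for partitions with any prescribed part sizes that are large compared with $q/\log q$, and the same holds for graphs defined by power residues of any fixed order.
The method also applies to the ranking problem of Erd\H{o}s and Moon.
Every large Paley tournament has a ranking in which the number of consistent arcs exceeds half of the total by at least a constant times $q^{3/2}\log\log q$, so no infinite family of these tournaments has the optimal order $q^{3/2}$.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Let $q$ be a power of an odd prime $p$, and let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$.
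When $q\equiv1\bmod4$, the \textit{Paley graph} $P_q$ has vertex set $\F_q$, with $x$ adjacent to $y$ if $\chi(y-x)=1$.
For a partition $A_1,\ldots,A_J$ of the vertices of a graph, let $\cut(A_1,\ldots,A_J)$ be the number of edges whose ends lie in different parts.
Its largest value with $J=2$ is the \textit{maximum cut}, and its smallest value over two parts whose sizes differ by at most $1$ is the \textit{minimum bisection}.
The \textit{isoperimetric constant} of $P_q$ is
\[
h(P_q)=\min_{0<\abs{A}\leq q/2}\frac{\cut(A,A^c)}{\abs{A}}.
\]

These quantities are governed by a double character sum, since for $\abs{A}=s$ we have
\[
\cut(A,A^c)=\frac{s(q-s)}{2}-\frac12\sum_{x,y\in A}\chi(y-x).
\]
The nonzero eigenvalues of the matrix $(\chi(y-x))$ are the Gauss sums $\pm\sqrt q$, and therefore
\begin{equation}\label{eqnSpectral}
\Bigl|\sum_{x,y\in A}\chi(y-x)\Bigr|\leq\sqrt q\,\frac{s(q-s)}{q}.
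\end{equation}
Thus the maximum cut and the minimum bisection are both $q^2/8+O(q^{3/2})$, and the problem is to find the next term.
This amounts to asking how closely a vector with entries $\pm1$ can approach an eigenvector of the Paley matrix.

Some special orders are well understood.
If $q$ is a square, then unions of cosets of a suitable multiple of the subfield $\F_{\sqrt q}$ give equality in \eqref{eqnSpectral}, with either sign.
For $q=4m^2+1$, Momihara and Suda \cite{MS17} used quartic residues to solve the closely related problem of maximizing the excess of a conference matrix.
For general primes, Cramer, Krebs, Shabazi, Shaheen, and Voskanian \cite{CKSSV16} showed in 2016 that
\begin{equation}\label{eqnCKSSV}
\frac{p-\sqrt p}{4}\leq h(P_p)\leq\frac{p-1}{4}.
\end{equation}
The natural candidate for an extremal set in $\F_p$ is the interval $\{1,\ldots,(p-1)/2\}$.
Its Fourier expansion shows that it achieves the proportion
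\begin{equation}\label{eqnInterval}
\frac{8}{\pi^2}\sum_{\substack{j\geq1\\ j\text{ odd}}}\frac{\chi(j)}{j^2}+o(1)
\end{equation}
of the bound \eqref{eqnSpectral}.
The main term here lies between $2/3$ and $1$, and it is at most $4/5$ whenever $3$ is a nonresidue.
It is close to $1$ only for the rare primes at which every small odd number is a residue.

One might expect that \eqref{eqnSpectral} can be improved by a constant factor for most primes.
That is what happens for a random symmetric orthogonal matrix, the model used by Marinari, Parisi, and Ritort \cite{MPR94} for deterministic orthogonal couplings: a union bound keeps all sign vectors at a fixed angle from its two eigenspaces.
We prove that the Paley graphs behave differently.
As $q\to\infty$ through all prime powers congruent to $1$ mod $4$, the maximum cut and the minimum bisection of $P_q$ are respectively
\begin{equation}\label{eqnMain}
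\frac{q^2}{8}+\Bigl(\frac18+o(1)\Bigr)q^{3/2}
\quad\text{and}\quad
\frac{q^2}{8}-\Bigl(\frac18+o(1)\Bigr)q^{3/2},
\end{equation}
and the lower bound in \eqref{eqnCKSSV} is correct to within $o(\sqrt p)$.
In fact \eqref{eqnSpectral} is asymptotically sharp, with both signs, for all sizes $s\leq q/2$ with $s\log q/q\to\infty$.

When $q\equiv3\bmod4$, the rule that $x\to y$ if $\chi(y-x)=1$ defines the \textit{Paley tournament} $T_q$.
For a tournament $T$ on $N$ vertices, let $c(T)$ be the largest number of arcs that point forward in a linear ordering of the vertices.
In 1965, Erd\H{o}s and Moon \cite{EM65} asked how small $c(T)$ can be, and raised the problem of constructing tournaments where it is small.
Spencer \cite{Spencer71} and de la Vega \cite{Vega83} proved that the minimum of $c(T)-\frac12\binom N2$ has order $N^{3/2}$, the upper bound coming from a random tournament.
The standard explicit example is the Paley tournament, for which Alon and Spencer \cite[Section~9.1]{AS16} give the bound $O(p^{3/2}\log p)$.
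Satake \cite{Satake19} extended this bound to other algebraic families.

In the other direction, for a prime $p>3$ Dirichlet's class number formula shows that the ordering $0,1,\ldots,p-1$ has exactly
\[
\frac12\binom p2+\frac{p^{3/2}}{2\pi}L(1,\chi)
\]
forward arcs.
The value $L(1,\chi)$ is unbounded \cite{BCE50}, but it is bounded on average over $p$.
This leaves the possibility that $T_p$ has the optimal order for many primes.
We show that it does not: as $p\to\infty$ through all primes congruent to $3$ mod $4$,
\begin{equation}\label{eqnRankMain}
c(T_p)\geq\frac12\binom p2+\Bigl(\frac1{2\pi}+o(1)\Bigr)p^{3/2}\log\log p,
\end{equation}
and a bound of the same order holds for prime powers.
We also obtain an asymptotic formula for rankings with ties having at most $\log p$ tiers.
The order of magnitude of $c(T_p)-\frac12\binom p2$ itself is not determined here.

Our arguments use Gauss sums to pass to the frequency side, and Weil's bound to prescribe about $\log q$ values of the character there.
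This is the device by which Montgomery \cite{Montgomery80} found large values of Fekete polynomials.
The obstacle, visible in \eqref{eqnInterval}, is that the indicator function of a set has harmonics, and $\chi(j\xi)$ cannot be chosen independently of $\chi(\xi)$.
We remove it by cutting $\F_q$ into cells with several auxiliary additive characters and treating each cell independently.
This moves nearly all of the Fourier mass onto a small set of frequency vectors, no two of which are proportional except by a factor $\pm1$.

Section~\ref{secPrelim} develops this construction.
The main results, Theorems~\ref{thmCut} and~\ref{thmRank}, are stated in Section~\ref{secResults}, where \eqref{eqnMain} and \eqref{eqnRankMain} are deduced from them.
The two theorems are proved in Sections~\ref{secProofCut} and~\ref{secProofRank}, and Section~\ref{secFuture} discusses the gap that remains for rankings.

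\section{Prescribing power residues}\label{secPrelim}

Write $e(t)=e^{2\pi it}$ and $\psi(x)=e(\Tr(x)/p)$, where $\Tr$ is the trace from $\F_q$ to $\F_p$.
We expand a function on $\F_p^n$ as $F(y)=\sum_\lambda\widehat F(\lambda)e(\lambda\cdot y/p)$, and put $\norm{\widehat F}_1=\sum_\lambda|\widehat F(\lambda)|$.
For a divisor $r\geq2$ of $q-1$, an \textit{$r$-class} is a coset of the group of $r$th powers in $\F_q^*$.
Implied constants are absolute unless a dependence is indicated.

We use Weil's bound in the following form \cite[Theorem~5.41]{LN97}.
If $\chi_r$ is a multiplicative character of order $r$, and $f\in\F_q[t]$ is a monic polynomial with at most $M$ distinct roots in $\overline{\F}_q$ that is not an $r$th power, then $\abs{\sum_t\chi_r(f(t))}\leq(M-1)\sqrt q$.

\begin{lemma}\label{lemSelect}
Let $a_1,\ldots,a_M\in\F_p^d$ be nonzero and pairwise nonproportional, and let $C_1,\ldots,C_M$ be $r$-classes.
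If $(4r)^M\leq\sqrt q$, then there exists $\xi\in\F_q^d$ with $a_i\cdot\xi\in C_i$ for every $i$.
\end{lemma}

\begin{proof}
A nonzero linear form vanishes on a proportion $1/q$ of $\F_q^d$, and $M^2<q$.
So we may choose $\omega\in\F_q^d$ with $a_i\cdot\omega\neq0$ for all $i$.
Any two of the $a_i$ are linearly independent over $\F_q$, so we may then choose $\zeta\in\F_q^d$ for which the ratios $\rho_i=(a_i\cdot\zeta)/(a_i\cdot\omega)$ are distinct.
For $\xi=t\omega+\zeta$, the requirement is that $c_i(t+\rho_i)$ be a nonzero $r$th power for every $i$, for certain $c_i\in\F_q^*$.

Consider
\[
\prod_{i=1}^M\frac1r\Bigl(1+\sum_{j=1}^{r-1}\chi_r\bigl(c_i(t+\rho_i)\bigr)^j\Bigr).
\]
This is the indicator function of the requirement, except at the $M$ points $t=-\rho_i$, where it lies in $[0,1]$.
Expand the product and sum over $t$.
Weil's bound applies to every term but the constant one, so the number of admissible $t$ is at least $qr^{-M}-M\sqrt q-M$.
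This is positive because $qr^{-M}\geq4^M\sqrt q$.
\end{proof}

Next we introduce the functions that describe a randomly rotated division of the circle.
For $k\geq1$ and $t\in\R/\Z$, let $d_k(t)=\lfloor k\{t\}\rfloor$, where $\{t\}$ is the fractional part.
With $\beta$ uniformly distributed on $\R/\Z$, put
\[
u_k(t)=\mathbb{P}\bigl(d_k(\beta+t)=d_k(\beta)\bigr),\qquad
v_k(t)=\E\,\sgn\bigl(d_k(\beta+t)-d_k(\beta)\bigr).
\]
The probability that $d_k(\beta)=a$ and $d_k(\beta+t)=b$ is a continuous function of $t$ with mean $1/k^2$, and its $j$th Fourier coefficient for $j\neq0$ is
\[
\frac{\sin^2(\pi j/k)}{\pi^2j^2}\,e\bigl(-j(b-a)/k\bigr).
\]
Since $\sum_{l=1}^{k-1}(k-l)\sin(2\pi jl/k)=\frac k2\cot(\pi j/k)$ when $k\nmid j$, summing over $a$ and $b$ gives
\begin{equation}\label{eqnuv}
\begin{split}
u_k(t)&=\frac1k+\sum_{j\neq0}\frac{k\sin^2(\pi j/k)}{\pi^2j^2}\,e(jt),\\
v_k(t)&=-i\sum_{j\neq0}\frac{k\sin(2\pi j/k)}{2\pi^2j^2}\,e(jt).
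\end{split}
\end{equation}
Both series converge absolutely.
The Fourier coefficients of $u_k(y/p)$ and $v_k(y/p)$ on $\F_p$ are obtained by summing those in \eqref{eqnuv} over residue classes mod $p$.

Given an integer $K\geq2$, define $n$ by $p^{n-1}\leq K<p^n$, and let
\[
k_1=\cdots=k_{n-1}=p,\qquad k_n=\lfloor K/p^{n-1}\rfloor,
\]
so that $K/2<k_1\cdots k_n\leq K$.
For $y\in\F_p^n$, set
\begin{equation}\label{eqnUV}
U(y)=\prod_{i=1}^nu_{k_i}(y_i/p),\qquad
V(y)=\sum_{i=1}^nv_{k_i}(y_i/p)\prod_{l<i}u_{k_l}(y_l/p).
\end{equation}

\begin{lemma}\label{lemUV}
The functions $U$ and $V$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{partU}
$\widehat U\geq0$, $\norm{\widehat U}_1=1$, and $\widehat U(0)\leq3/K$.
\item\label{partV}
$\widehat V$ is purely imaginary, and
\[
\norm{\widehat V}_1=\frac2\pi\log K+O\Bigl(1+\frac{\log K}{\log p}\Bigr).
\]
Also, $\norm{\widehat V}_1\geq c_0\log K-O(1)$ for an absolute constant $c_0>0$.
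\item\label{partTail}
For $0<\eta<1$ there is a set $\Lambda=-\Lambda\subseteq\F_p^n$ with $\abs{\Lambda}\leq3K/\eta$ such that $\sum_{\lambda\notin\Lambda}|\widehat F(\lambda)|\leq\eta$ for both $F=U$ and $F=V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients of $u_k$ are nonnegative and sum to $u_k(0)=1$, which gives the first two claims in \ref{partU}.
By \eqref{eqnuv}, the mean of $u_k(y/p)$ over $\F_p$ equals $1/p$ if $k=p$, and is at most $1/k+k/(3p^2)\leq4/(3k)$ if $k\leq p$.
Hence $\widehat U(0)\leq4/(3k_1\cdots k_n)\leq3/K$.

For \ref{partV}, the function $V$ is real and odd, so $\widehat V$ is purely imaginary.
Let $N_k$ be the $\ell^1$ norm of the Fourier coefficients of $v_k(y/p)$ on $\F_p$.
The transform of the $i$th summand of $V$ is supported on vectors whose last nonzero coordinate is the $i$th.
These supports are disjoint, so
\[
\norm{\widehat V}_1=N_{k_1}+\cdots+N_{k_n}.
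\]
For $k\leq p$, the integers $j$ with $0<\abs{j}<k/2$ are distinct mod $p$, and their coefficients in $v_k$ have modulus $1/(\pi\abs{j})+O(\abs{j}/k^2)$.
The moduli of the remaining coefficients sum to $O(1)$.
Thus $N_k=\frac2\pi\log k+O(1)$, and the asymptotic formula follows since $n\leq1+\log K/\log p$.
We also have $N_p\geq v_p(1/p)=1-2/p\geq1/3$.
So $N_p\gg\log p$ for every odd prime $p$, and this gives the lower bound.

For \ref{partTail}, let $\Lambda$ consist of those $\lambda$ whose last coordinate is congruent to an integer of absolute value at most $k_n/\eta$.
Then $\abs{\Lambda}\leq p^{n-1}(2k_n/\eta+1)\leq3K/\eta$.
By \eqref{eqnuv}, the mass outside $\Lambda$ is in both cases at most
\[
\sum_{\abs{j}>k_n/\eta}\frac{k_n}{\pi^2j^2}\leq\frac{2k_n}{\pi^2\lfloor k_n/\eta\rfloor}\leq\eta.
\qedhere
\]
\end{proof}

Many vectors in $\Lambda$ are proportional to one another, so Lemma~\ref{lemSelect} does not apply to $\Lambda$ directly.
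We separate them with an auxiliary factor.
Given $0<\eta<1$, let $m$ be the least integer with $2(9/10)^m\leq\eta$.
Since $16<(10/9)^{27}$, we have
\begin{equation}\label{eqnm}
16^m\leq16(2/\eta)^{27}.
\end{equation}
For $y\in\F_p^m$, set
\begin{equation}\label{eqnZ}
Z(y)=\prod_{i=1}^mu_2(y_i/p).
\end{equation}
Then $0\leq Z\leq1$, and $\widehat Z$ is an even probability distribution on $\F_p^m$.

\begin{lemma}\label{lemZ}
There is a set $\mathcal B=-\mathcal B\subseteq\F_p^m\setminus\{0\}$ with $\abs{\mathcal B}\leq16^m$ and $\sum_{b\in\mathcal B}\widehat Z(b)\geq1-\eta$, such that if $t\in\F_p$ and both $b$ and $tb$ lie in $\mathcal B$, then $t=\pm1$.
\end{lemma}

\begin{proof}
By \eqref{eqnuv}, $\widehat Z$ is the distribution of the reduction mod $p$ of a random vector $a\in\Z^m$ with independent coordinates of law $\nu$, where $\nu(0)=1/2$, $\nu(j)=2/(\pi^2j^2)$ for odd $j$, and $\nu(j)=0$ otherwise.
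Let $X(a)$ be the number of $i$ with $\abs{a_i}=1$ minus the number of $i$ with $\abs{a_i}>1$.
Let $\mathcal A$ be the set of $a\in\Z^m$ with
\[
X(a)>0\quad\text{and}\quad\prod_{i=1}^m\nu(a_i)\geq16^{-m},
\]
and let $\mathcal B$ be its reduction mod $p$.
Then $\mathcal B=-\mathcal B$ and $\abs{\mathcal B}\leq16^m$.

The first condition fails with probability at most
\[
\E\,2^{-X(a)}=\Bigl(\frac12+\frac12\cdot\frac4{\pi^2}+2\Bigl(\frac12-\frac4{\pi^2}\Bigr)\Bigr)^m
=\Bigl(\frac32-\frac6{\pi^2}\Bigr)^m\leq\Bigl(\frac9{10}\Bigr)^m.
\]
We also have
\[
\sum_j\nu(j)^{3/4}=2^{-3/4}+2\Bigl(\frac2{\pi^2}\Bigr)^{3/4}(1-2^{-3/2})\zeta(3/2)=1.61\ldots<1.8,
\]
so the second condition fails with probability at most $16^{-m/4}(1.8)^m=(9/10)^m$.
Thus $\mathcal B$ has mass at least $1-\eta$.

If $b\in\mathcal B$, then $b\neq0$, and more than half of the nonzero coordinates of $b$ equal $\pm1$.
If also $tb\in\mathcal B$, then $b$ and $tb$ have the same support, so there is a coordinate at which each of them equals $\pm1$.
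Therefore $t=\pm1$.
\end{proof}

The three lemmas combine to let us choose the best $r$-class for each frequency of $U$ or $V$ separately.

\begin{prop}\label{propMain}
For each $r\geq2$ there is a constant $C_r$ with the following property.
Suppose $r\mid q-1$, $K\geq2$, $0<\eta<1$, and
\begin{equation}\label{eqnRange}
C_rK\eta^{-28}\leq\log q.
\end{equation}
Let $\kappa:\F_q\to\R$ be constant on each $r$-class, and put
\[
\theta(\xi)=\sum_{x\in\F_q}\kappa(x)\psi(\xi x),\qquad\Theta=\max_{\xi\in\F_q}\abs{\theta(\xi)}.
\]
Let $F=U$ or $F=V$, and let $\gamma(\lambda)=\max_{\xi\neq0}\re\bigl(\widehat F(\lambda)\theta(\xi)\bigr)$.
Then there are additive maps $\phi:\F_q\to\F_p^n$ and $\phi':\F_q\to\F_p^m$, with $\phi$ surjective, such that
\begin{equation}\label{eqnProp}
\sum_{x\in\F_q}\kappa(x)F(\phi(x))Z(\phi'(x))\geq\sum_{\lambda\in\F_p^n}\gamma(\lambda)-2\eta\Theta\bigl(1+\norm{\widehat F}_1\bigr).
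\end{equation}
\end{prop}

\begin{proof}
The function $\theta$ is constant on each $r$-class, so for every $\lambda$ there is an $r$-class $C(\lambda)$ on which the maximum defining $\gamma(\lambda)$ is attained.
Take $\Lambda$ and $\mathcal B$ from Lemmas~\ref{lemUV} and~\ref{lemZ}, and let $\mathcal B^+$ contain one element of each pair $\{b,-b\}$ in $\mathcal B$.
Consider the following vectors in $\F_p^{n+m}$: all $(\lambda,b)$ in $\Lambda\times\mathcal B^+$, together with one nonzero vector $(\lambda,0)$ for each line through the origin in $\F_p^n$.
By Lemma~\ref{lemZ} they are pairwise nonproportional.
There are at most $2p^{n-1}\leq2K$ lines, so by \eqref{eqnm} the number of vectors is $M\ll K\eta^{-28}$.
If $C_r$ is large enough, then \eqref{eqnRange} gives $(4r)^M\leq\sqrt q$.

By Lemma~\ref{lemSelect}, there exist $\xi\in\F_q^n$ and $\xi'\in\F_q^m$ such that
\begin{equation}\label{eqnChoice}
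\lambda\cdot\xi+b\cdot\xi'\in C(\lambda)\quad\text{for all }(\lambda,b)\in\Lambda\times\mathcal B^+,
\end{equation}
and $\lambda\cdot\xi\neq0$ for all nonzero $\lambda\in\F_p^n$.
Define $\phi(x)=(\Tr(\xi_ix))_{i\leq n}$ and $\phi'(x)=(\Tr(\xi_i'x))_{i\leq m}$.
The $\xi_i$ are linearly independent over $\F_p$, so $\phi$ is surjective.

The left side of \eqref{eqnProp} is real, and expanding $F$ and $Z$ shows that it equals
\[
\sum_{\lambda,b}\widehat Z(b)\re\bigl(\widehat F(\lambda)\,\theta(\lambda\cdot\xi+b\cdot\xi')\bigr).
\]
By \eqref{eqnChoice}, the summand is $\widehat Z(b)\gamma(\lambda)$ on $\Lambda\times\mathcal B^+$.
Since $F$ and $\kappa$ are real, neither the summand nor $\widehat Z(b)\gamma(\lambda)$ changes when $(\lambda,b)$ is replaced by $(-\lambda,-b)$.
So the two agree on all of $\Lambda\times\mathcal B$.
Elsewhere they differ by at most $2\Theta|\widehat F(\lambda)|\widehat Z(b)$, and
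\[
\sum_{(\lambda,b)\notin\Lambda\times\mathcal B}|\widehat F(\lambda)|\widehat Z(b)\leq\eta+\eta\norm{\widehat F}_1.
\]
As $\sum_b\widehat Z(b)=1$, this proves \eqref{eqnProp}.
\end{proof}

Last, we record the probabilistic meaning of these functions.
Given $\phi$ and $\phi'$, choose $\beta_1,\ldots,\beta_n,\beta_1',\ldots,\beta_m'$ independently and uniformly in $\R/\Z$.
Give each $x\in\F_q$ a \textit{label} and a \textit{cell}, defined respectively by
\[
\ell(x)=\bigl(d_{k_i}(\phi_i(x)/p+\beta_i)\bigr)_{i\leq n},\qquad
z(x)=\bigl(d_2(\phi_i'(x)/p+\beta_i')\bigr)_{i\leq m}.
\]
There are at most $K$ labels and at most $2^m$ cells, and the labels are independent of the cells.
Order the labels lexicographically, and let $\varepsilon(x,y)$ be $1$, $0$, or $-1$ according as $\ell(x)$ precedes, equals, or follows $\ell(y)$.
From \eqref{eqnUV} and \eqref{eqnZ} we obtain
\begin{equation}\label{eqnProb}
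\begin{gathered}
\mathbb{P}\bigl(\ell(x)=\ell(y)\bigr)=U(\phi(y-x)),\qquad
\E\,\varepsilon(x,y)=V(\phi(y-x)),\\
\mathbb{P}\bigl(z(x)=z(y)\bigr)=Z(\phi'(y-x)).
\end{gathered}
\end{equation}
In the second formula, the $i$th summand of $V$ accounts for the event that the labels first differ in coordinate $i$.

\section{Cuts and rankings}\label{secResults}

\subsection{Paley graphs}
The result on cuts holds for a larger family.
Let $D=-D\subseteq\F_q^*$ be a union of $r$-classes, and let $\Gamma(D)$ be the graph on $\F_q$ in which $x$ is adjacent to $y$ if $y-x\in D$.
This family includes the generalized Paley graphs and the Peisert graphs.
Let $\theta_{\min}$ and $\theta_{\max}$ be the least and greatest of the nontrivial eigenvalues $\sum_{x\in D}\psi(\xi x)$, $\xi\neq0$.

\begin{theorem}\label{thmCut}
Let $J\geq2$, let $s_1,\ldots,s_J$ be positive integers with sum $q$, and put
\[
S=\frac1{2q}\Bigl(q^2-\sum_{j=1}^Js_j^2\Bigr),\qquad L=\frac{\log q}{q}\min_js_j.
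\]
Over all partitions of the vertices of $\Gamma(D)$ with $\abs{A_j}=s_j$, we have
\begin{align*}
\max\cut(A_1,\ldots,A_J)&=S\Bigl(\abs{D}-\theta_{\min}+O_r\bigl(\sqrt q\,L^{-1/116}\bigr)\Bigr),\\
\min\cut(A_1,\ldots,A_J)&=S\Bigl(\abs{D}-\theta_{\max}+O_r\bigl(\sqrt q\,L^{-1/116}\bigr)\Bigr).
\end{align*}
The first error term is nonpositive, and the second is nonnegative.
\end{theorem}

\begin{cor}\label{corCut}
Let $q\equiv1\bmod4$, and write $\delta=(\log q)^{-1/116}$.
\begin{enumerate}[label=(\roman*)]
\item
The maximum cut of $P_q$ is $\frac18q^2+\bigl(\frac18+O(\delta)\bigr)q^{3/2}$.
More generally, the maximum over partitions into $J$ parts is
\[
\frac{J-1}{4J}\Bigl(q^2+\bigl(1+O_J(\delta)\bigr)q^{3/2}\Bigr).
\]
\item
The minimum bisection of $P_q$ is $\frac18q^2-\bigl(\frac18+O(\delta)\bigr)q^{3/2}$.
\item
The isoperimetric constant is $h(P_q)=\frac14q-\bigl(\frac14+O(\delta)\bigr)\sqrt q$.
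\end{enumerate}
\end{cor}

\begin{proof}
Here $r=2$, $\abs{D}-\theta_{\min}=(q+\sqrt q)/2$, and $\abs{D}-\theta_{\max}=(q-\sqrt q)/2$.
We always have $S\leq q(J-1)/(2J)$, with equality up to $O(J/q)$ when the $s_j$ differ by at most $1$.
This gives the first two statements.
For the third, the lower bound in Theorem~\ref{thmCut} gives $\cut(A,A^c)/\abs{A}\geq(q-\sqrt q)/4$ when $\abs{A}\leq q/2$, and a minimum bisection gives the upper bound.
\end{proof}

\subsection{Paley tournaments}
Let $q\equiv3\bmod4$.
A \textit{ranking with $R$ tiers} is a map $\tau:\F_q\to\{1,\ldots,R\}$.
Its \textit{advantage} is the number of forward arcs between distinct tiers minus the number of backward ones,
\begin{equation}\label{eqnAdv}
\adv(\tau)=\frac12\sum_{x,y\in\F_q}\sgn\bigl(\tau(y)-\tau(x)\bigr)\chi(y-x).
\end{equation}
Let $a_R(q)$ be the largest advantage of a ranking with $R$ tiers.

\begin{theorem}\label{thmRank}
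Let $q\equiv3\bmod4$ be a power of the prime $p$.
\begin{enumerate}[label=(\roman*)]
\item\label{partUpper}
For every $R\geq2$, we have $a_R(q)\leq\frac1\pi q^{3/2}\bigl(\log R+O(1)\bigr)$.
\item\label{partLower}
There is an absolute constant $R_0$ such that if $R_0\leq R\leq\log q$, then $a_R(q)\gg q^{3/2}\log R$, and
\[
a_R(q)=\frac{q^{3/2}\log R}{\pi}\Bigl(1+O\Bigl(\frac1{\log p}+\frac{\log\log R}{\log R}\Bigr)\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{cor}\label{corRank}
There is an absolute constant $c_1>0$ such that for all sufficiently large prime powers $q\equiv3\bmod4$,
\[
c_1q^{3/2}\log\log q\leq c(T_q)-\frac12\binom q2\leq\frac{1}{4\pi}q^{3/2}\bigl(\log q+O(1)\bigr).
\]
As the characteristic $p$ tends to infinity, one may take $c_1=\frac1{2\pi}+o(1)$.
\end{cor}

\begin{proof}
Each tier of a ranking can be ordered so that at least half of its internal arcs point forward.
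Thus $c(T_q)\geq\frac12\binom q2+\frac12a_R(q)$, and we take $R=\lfloor\log q\rfloor$.
For the upper bound, let $R=\lceil\sqrt q\,\rceil$ and divide a linear ordering into $R$ consecutive tiers of size at most $R$.
There are $O(q^{3/2})$ arcs inside the tiers, so $c(T_q)\leq\frac12\binom q2+\frac12a_R(q)+O(q^{3/2})$.
\end{proof}

\section{Proof of Theorem~\ref{thmCut}}\label{secProofCut}

\subsection{The eigenvalue bounds}
Let $\kappa=1_D-\abs{D}/q$, and for $f:\F_q\to\R$ put
\[
Q(f)=\sum_{x,y\in\F_q}f(x)f(y)\kappa(y-x).
\]
The eigenvalues of this symmetric form are the numbers $\theta(\xi)$ of Proposition~\ref{propMain}.
We have $\theta(0)=0$, so $Q(f)$ does not change when a constant is added to $f$.
For $\xi\neq0$, the $\theta(\xi)$ are the nontrivial eigenvalues of $\Gamma(D)$.
The sum of $\psi$ over an $r$-class is an average of $r$ Gauss sums multiplied by roots of unity, so $\Theta\leq r\sqrt q$.

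Let $\delta_j=s_j/q$ and $t_j=q\delta_j(1-\delta_j)$, so that $\sum_jt_j=2S$.
If $\abs{A_j}=s_j$, then $1_{A_j}-\delta_j$ has mean $0$ and squared Euclidean norm $t_j$, so
\[
\theta_{\min}t_j\leq Q(1_{A_j})\leq\theta_{\max}t_j.
\]
Counting the edges that leave each part, we find
\begin{equation}\label{eqnCutQ}
\cut(A_1,\ldots,A_J)=S\abs{D}-\frac12\sum_{j=1}^JQ(1_{A_j}).
\end{equation}
Hence every cut with these part sizes lies between $S(\abs{D}-\theta_{\max})$ and $S(\abs{D}-\theta_{\min})$.
This gives the signs of the error terms.
It also proves the theorem when $L\leq2C_r$, so we assume $L>2C_r$.

\subsection{A random partition}
Fix $\sigma\in\{1,-1\}$, and let $\mu=\max_{\xi\neq0}\sigma\theta(\xi)$.
By \eqref{eqnCutQ}, it suffices to find a partition with the prescribed sizes for which
\begin{equation}\label{eqnGoal}
\sigma\sum_{j=1}^JQ(1_{A_j})\geq2S\Bigl(\mu-O_r\bigl(\sqrt q\,L^{-1/116}\bigr)\Bigr).
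\end{equation}
Let $s=\min_js_j$.
Both $s_j$ and $q-s_j$ are at least $s$, so $t_j\geq s/2$ for each $j$.
Put
\[
\eta=(2C_r/L)^{1/29},\qquad K=\lceil q/(\eta s)\rceil.
\]
Then $0<\eta<1$ and $2\leq K\leq2q/(\eta s)$, so \eqref{eqnRange} holds.
Apply Proposition~\ref{propMain} to the function $\sigma\kappa$ with $F=U$, and write $W(x)=U(\phi(x))Z(\phi'(x))$.
By Lemma~\ref{lemUV}\ref{partU} we have $\sum_\lambda\gamma(\lambda)=\mu$, so
\begin{equation}\label{eqnW1}
\sigma\sum_x\kappa(x)W(x)\geq\mu-4\eta\Theta.
\end{equation}
Since $\phi$ is surjective, $U\geq0$, and $Z\leq1$, we also have
\begin{equation}\label{eqnW2}
\sum_xW(x)\leq q\,\widehat U(0)\leq\frac{3q}{K}\leq3\eta s.
\end{equation}

Choose random labels and cells as in Section~\ref{secPrelim}.
Independently, give each pair consisting of a label and a cell a random color, equal to $j$ with probability $\delta_j$, with independent choices for distinct pairs.
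Let $B_j$ be the set of $x$ for which $(\ell(x),z(x))$ has color $j$.
By \eqref{eqnProb}, the points $x$ and $y$ have the same label and the same cell with probability $W(y-x)$.
Therefore $\E\,1_{B_j}(x)=\delta_j$ and
\[
\E\bigl((1_{B_j}(x)-\delta_j)(1_{B_j}(y)-\delta_j)\bigr)=\delta_j(1-\delta_j)W(y-x).
\]
With $\Delta_j=\bigl|\abs{B_j}-s_j\bigr|$, it follows from \eqref{eqnW1} and \eqref{eqnW2} that
\begin{equation}\label{eqnBj}
\sigma\,\E\,Q(1_{B_j})\geq t_j(\mu-4\eta\Theta),\qquad
\E\,\Delta_j^2=t_j\sum_xW(x)\leq6\eta t_j^2.
\end{equation}

\subsection{Correcting the sizes}
Remove the surplus points from each $B_j$ that is too large, and distribute them among those that are too small.
This produces a partition with $\abs{A_j}=s_j$ in which $A_j$ and $B_j$ differ in exactly $\Delta_j$ points.
Let $f=1_{A_j}-\delta_j$ and $g=1_{B_j}-1_{A_j}$, whose squared norms are $t_j$ and $\Delta_j$.
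Then
\[
\abs{Q(1_{B_j})-Q(1_{A_j})}=\abs{Q(f+g)-Q(f)}\leq\Theta\bigl(2\sqrt{t_j\Delta_j}+\Delta_j\bigr).
\]
By \eqref{eqnBj} and Jensen's inequality, the right side has expectation $O(\Theta\eta^{1/4}t_j)$.
Summing over $j$, we obtain
\[
\sigma\,\E\sum_{j=1}^JQ(1_{A_j})\geq2S\bigl(\mu-O(\Theta\eta^{1/4})\bigr).
\]
Since $\Theta\eta^{1/4}\ll_r\sqrt q\,L^{-1/116}$, some outcome satisfies \eqref{eqnGoal}.
\qed

\section{Proof of Theorem~\ref{thmRank}}\label{secProofRank}

We now take $r=2$ and $\kappa=\chi$.
Since $q\equiv3\bmod4$, we have $\theta(\xi)=\chi(\xi)G$, where the Gauss sum $G$ equals $i\sqrt q$ or $-i\sqrt q$.
In particular $\Theta=\sqrt q$, and this is the operator norm of the matrix $(\chi(y-x))$.

\subsection{Proof of Part~\ref{partUpper}}
For integers $l$ with $\abs{l}<R$, the Fourier expansion of the square wave on $\Z/2R\Z$ gives
\[
\sgn(l)=\sum_{\substack{0<j<2R\\ j\text{ odd}}}w_j\,e\Bigl(\frac{jl}{2R}\Bigr),\qquad
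w_j=-\frac iR\cot\Bigl(\frac{\pi j}{2R}\Bigr),
\]
and $\sum_j\abs{w_j}=\frac2\pi\log R+O(1)$.
For any ranking $\tau$ with $R$ tiers, the function $f_j(x)=e(j\tau(x)/(2R))$ has norm $\sqrt q$.
Hence \eqref{eqnAdv} yields
\[
\adv(\tau)\leq\frac12\sum_j\abs{w_j}\,\Bigl|\sum_{x,y}\overline{f_j(x)}f_j(y)\chi(y-x)\Bigr|
\leq\frac{q^{3/2}}{\pi}\bigl(\log R+O(1)\bigr).
\]

\subsection{Proof of Part~\ref{partLower}}
Let $C=\max\{C_2,2^{31}\}$, and put
\[
\eta=\frac1{\log R},\qquad K=\Bigl\lfloor\frac{R\eta^{28}}{C}\Bigr\rfloor.
\]
If $R_0$ is large enough, then $\eta<1$, $K\geq2$, and $\log K=\log R+O(\log\log R)$.
Condition \eqref{eqnRange} holds because $R\leq\log q$, and \eqref{eqnm} shows that $2^mK\leq R$.

Apply Proposition~\ref{propMain} with $F=V$.
As $\widehat V$ is purely imaginary and $\theta$ takes both of the values $\pm i\sqrt q$, we have $\gamma(\lambda)=\sqrt q\,|\widehat V(\lambda)|$.
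Lemma~\ref{lemUV}\ref{partV} gives $\eta\norm{\widehat V}_1=O(1)$, so
\begin{equation}\label{eqnRankSum}
\sum_x\chi(x)V(\phi(x))Z(\phi'(x))\geq\sqrt q\,\bigl(\norm{\widehat V}_1-O(1)\bigr).
\end{equation}

Choose random labels and cells as in Section~\ref{secPrelim}, and independently put the $2^m$ cells in a uniformly random order.
Rank the points of $\F_q$ first by cell, and within each cell by label.
This defines a random ranking $\tau$ with at most $2^mK\leq R$ tiers.
Two points in different cells are equally likely to appear in either order, so \eqref{eqnProb} and the independence of labels and cells give
\[
\E\,\sgn\bigl(\tau(y)-\tau(x)\bigr)=V(\phi(y-x))Z(\phi'(y-x)).
\]
Combining this with \eqref{eqnAdv} and \eqref{eqnRankSum}, we find
\[
a_R(q)\geq\E\,\adv(\tau)\geq\frac{q^{3/2}}{2}\bigl(\norm{\widehat V}_1-O(1)\bigr).
\]
The two estimates in Lemma~\ref{lemUV}\ref{partV} now give the two lower bounds required, and part~\ref{partUpper} supplies the matching upper bound.
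\qed

\section{Rankings with many tiers}\label{secFuture}

The construction stops at about $\log q$ tiers, because that is the number of conditions allowed by Lemma~\ref{lemSelect}.
Whether finer rankings gain much more depends on character sums over small sets.
Suppose that for some constant $C$ one had
\begin{equation}\label{eqnHyp}
\Bigl|\sum_{x\in A}\sum_{y\in B}\chi(y-x)\Bigr|\leq s^{3/2}(\log p)^C
\end{equation}
for all large primes $p$, all $s$, and all $A,B\subseteq\F_p$ of size at most $s$.
Bisect a linear ordering repeatedly, as in \cite[Section~9.1]{AS16}.
By \eqref{eqnHyp} and the eigenvalue bound, the arcs first separated at the $j$th step contribute $O\bigl(p^{3/2}\min\{1,2^{-j/2}(\log p)^C\}\bigr)$ to the advantage.
Summing over $j$ would show that \eqref{eqnRankMain} has the correct order of magnitude.
The estimate \eqref{eqnHyp} is far beyond what is known, and it would be of interest to prove even that $c(T_p)-\frac12\binom p2=o(p^{3/2}\log p)$.

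\end{document}
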